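\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{D^\sigma_\rho}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Smooth solutions to nonconcave nonlocal equations]{Smooth solutions to nonconcave nonlocal fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Yu proved that solutions of $F(D^\sigma_\rho u,x)=f$ are smooth when $F$ is concave, where $D^\sigma_\rho u$ is a weighted Hessian of order $\sigma\in(0,2)$. We remove the concavity assumption in dimensions $n\le 6$, for all orders and all ellipticity constants. We also remove it in every dimension when the ellipticity ratio is at most $5+n/2$. For weights that may be singular at the origin, we prove smoothness in the plane and construct singular solutions in dimensions $n\ge6$. The construction also gives nonclassical solutions of translation invariant nonlocal equations of every order $\sigma>1$, already on the line.
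\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity theory of nonlocal fully nonlinear elliptic equations rests on two estimates of Caffarelli and Silvestre. Solutions of translation invariant equations of order $\sigma$ are $C^{1,\alpha}$ \cite{CS1}, and they are $C^{\sigma+\alpha}$ if the operator is also concave \cite{CS2}. Kriventsov \cite{Kr}, Serra \cite{S}, and Jin and Xiong \cite{JX} extended these estimates to rough kernels or variable coefficients. The book \cite{FR} gives an account of the theory.

Higher regularity is known for operators with more structure. Building on the linear bootstrap of Barrios, Figalli and Valdinoci \cite{BFV}, Yu \cite{Y1} studied the equation
\begin{equation}\label{eq}
F(\Ds u,x)=f(x)\quad\text{in }B_1\subset\R^n,
\end{equation}
where $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$ and
$$\Ds u(x)=(2-\sigma)\int_{\R^n}\delta u(x,y)\,\frac{y\otimes y}{|y|^{n+\sigma+2}}\,\rho(x,y)\,dy .$$
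His main theorem gives a unique, smooth solution of the Dirichlet problem when $\rho$ is a nice weight, $f$ is smooth, and $F$ is smooth, elliptic and \emph{concave}.

The second order theory suggests that concavity should be hard to dispense with. Solutions of $F(D^2u)=0$ are classical in the plane, by a theorem of Nirenberg \cite{N}. They need not be classical in dimensions $n\ge5$, by the examples of Nadirashvili, Tkachev and Vl\u{a}du\c{t} \cite{NV,NTV}. Dimensions three and four are open, see \cite{Ch}. For nonconcave nonlocal equations, the $C^{1,\alpha}$ estimate gives classical solutions only when $\sigma<1+\alpha$. Beyond that range the results we know are perturbative, such as the theorem on small solutions in \cite{Y2}.

Our main result assumes neither concavity nor smallness of the solution.

\begin{thm}\label{main}
Let $\sigma\in(0,2)$, let $\rho$ be an admissible weight, let $F$ be a smooth elliptic operator with constants $\lambda\le\Lambda$, and let $f\in C^\infty(B_1)$. Assume one of the following:
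\begin{itemize}
\item[(a)] $\rho$ is nice and $n\le 6$;
\item[(b)] $\rho$ is nice and $\Lambda/\lambda\le 5+n/2$;
\item[(c)] $n\le2$;
\item[(d)] $\sigma\le1$.
\end{itemize}
Then every bounded viscosity solution of \eqref{eq} belongs to $C^\infty(B_1)$.

If in addition $f$ is bounded and $g$ is bounded and uniformly continuous on $\R^n\setminus B_1$, then \eqref{eq} has exactly one viscosity solution $u\in C(\R^n)$ with $u=g$ outside $B_1$.
\end{thm}

\begin{rem}
The terms are defined in Section 2. Nice weights are those of \cite{Y1}, and are smooth across $y=0$. Admissible weights form a larger class, containing for instance all positive smooth functions of $y/|y|$. None of (a)--(d) restricts the ratio $\sup\rho/\inf\rho$.
\end{rem}

\begin{rem}
The new cases are (a), (b) and (c). Case (d) follows readily from the H\"older estimate of \cite{CS1} and the bootstrap of \cite{Y1}, and is included for completeness.
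\end{rem}

\begin{rem}
For nice weights the theorem leaves out only the range
$$\sigma>1,\qquad 7\le n<2\Lambda/\lambda-10 .$$
For given ellipticity constants this is a finite set of dimensions, and it is empty if $\Lambda/\lambda\le 17/2$. We do not know whether concavity can be dropped in this range.
\end{rem}

In dimensions five and six, then, \eqref{eq} is more regular than its second order model. This depends on the behaviour of the weight at the origin.

\begin{thm}\label{sing}
Let $1<\sigma<2$ and $(n-3)(2-\sigma)>2$. There are an admissible weight $\rho=\rho(y)$, a smooth elliptic operator $F=F(M)$ and a constant $f$ such that \eqref{eq} has a bounded viscosity solution which is not $C^\sigma$ in any neighbourhood of the origin.
\end{thm}

Taking $n=6$ and $1<\sigma<4/3$, we see that ``nice'' cannot be omitted from (a). Taking $n$ large, we see that the bound $\sigma\le1$ in (d) is sharp. The same construction shows that, for general translation invariant operators of order $\sigma>1$, no regularity beyond $C^{1,\alpha}$ with a small $\alpha$ holds in any dimension (Theorem \ref{line}). We know of no earlier nonlocal examples of this kind.

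The proof of (a) and (b) starts from an identity of Guillen and Schwab \cite{GS}, which Kitano \cite{Ki} used for concave equations. If $\rho\equiv1$ and $v$ is a suitable Riesz potential of $u$, then $\Ds u=(\Delta v)I+\sigma D^2v$. Up to lower order terms, the differentiated equation therefore reads
$$\Delta v_k+\sigma a_{ij}(x)v_{ijk}=0,\qquad a\ge0,\quad \tr a=1 .$$
Its ellipticity ratio is less than $3$, whatever $F$ is. We treat it with the weighted integral inequality of Cordes \cite{Co}. Applied to each $v_k$ separately, this gives (b). To reach dimension six we use all $n$ equations together with the symmetry of $v_{ijk}$.

For (c) we adapt Bojarski's treatment of the Beltrami equation \cite{B}, with a singular integral built from $\rho$ in place of the Beurling transform. For Theorem \ref{sing} we follow \cite{NV} in choosing the solution first and building the operator from it. Our solution is a lacunary series in one variable.

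Section 2 collects definitions and known estimates. Section 3 proves the a priori $C^{\sigma+\alpha}$ estimate, and Section 4 completes the proof of Theorem \ref{main}. Section 5 proves Theorem \ref{sing}, and Section 6 contains two applications.

\section{Preliminaries}

\begin{defi}
A smooth function $\rho:B_1\times(\R^n\setminus\{0\})\to[\lambda_\rho,\Lambda_\rho]\subset(0,\infty)$ is an \emph{admissible weight} if, for all multi-indices $\mu,\nu$ and locally uniformly in $x$,
\begin{equation}\label{adm}
|D_x^\mu D_y^\nu\rho(x,y)|\le C_{\mu\nu}|y|^{-|\nu|}.
\end{equation}
It is \emph{nice} if it also extends smoothly to $B_1\times\R^n$. We write $D^\sigma$ when $\rho\equiv1$.
\end{defi}

The only further property of nice weights that we use is that, locally uniformly in $x$,
\begin{equation}\label{nice}
|\rho(x,y)-\rho(x,0)|\le C|y|.
\end{equation}

\begin{defi}
Let $S^n$ be the space of symmetric matrices. A \emph{smooth elliptic operator} with constants $0<\lambda\le\Lambda$ is a function $F\in C^\infty(S^n\times B_1)$ such that $F(0,x)=0$, $\lambda I\le D_MF\le\Lambda I$ and, locally uniformly in $x$,
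\begin{equation}\label{Fx}
|D_xF(M,x)|\le C(1+|M|).
\end{equation}
\end{defi}

\begin{rem}
In \cite{Y1}, bounds on the $x$-derivatives of $\rho$ and $F$ enter through the constants in the estimates. We have made them part of the definitions. Condition \eqref{Fx} is weaker than the bound on $\|D_xF\|_\infty$ used there.
\end{rem}

Throughout, $A$ denotes a symmetric matrix with $\lambda I\le A\le\Lambda I$. Constants may depend on $\sigma$. The exponents $\alpha,\beta>0$ are small, so that $\sigma+\alpha$ and $\sigma+\beta$ lie in $(0,2)\setminus\{1\}$. Set
$$\M^+w(x)=(2-\sigma)\int\frac{\Lambda\Lambda_\rho(\delta w)^+-\lambda\lambda_\rho(\delta w)^-}{|y|^{n+\sigma}}\,dy,\qquad \M^-w=-\M^+(-w).$$
Then $\M^-w\le\tr(A\Ds w)\le\M^+w$, and hence
$$\M^-(u-v)\le F(\Ds u,x)-F(\Ds v,x)\le \M^+(u-v).$$

Viscosity solutions are understood as in \cite{CS1}. They are bounded on $\R^n$ and continuous in $B_1$. In particular, if $\varphi$ is bounded and is $C^2$ near $x\in B_1$, and $u-\varphi$ has a global maximum at $x$, then $F(\Ds\varphi(x),x)\ge f(x)$. The reverse inequality holds at a minimum.

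\begin{lem}\label{map}
Let $\rho$ satisfy \eqref{adm}, with no sign condition.
\begin{itemize}
\item[(i)] $\Ds$ maps $C^{\sigma+\beta}(\R^n)$ to $C^\beta$ on compact subsets of $B_1$, with norm controlled by $\sup(|\rho|+|D_x\rho|)$. For $w\in C^{1+\sigma+\beta}(\R^n)$ we have $\partial_k\Ds w=\Ds w_k+D^\sigma_{\partial_{x_k}\rho}w$.
\item[(ii)] If $w$ is bounded and vanishes in a ball $B\subset B_1$, then $\Ds w$ is smooth in $B$, and its derivatives are locally bounded by multiples of $\|w\|_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\|w\|_{C^{\sigma+\beta}}=1$ and $d=|x-x'|$. For $|y|\le d$, bound $|\delta w(x,y)-\delta w(x',y)|$ by $C|y|^{\sigma+\beta}$. For $|y|>d$, bound it by $Cd^{\sigma+\beta}$ if $\sigma+\beta<1$, and by $Cd|y|^{\sigma+\beta-1}$ otherwise. These bounds integrate to $Cd^\beta$, and the variation of $\rho$ in $x$ contributes $Cd$. The formula in (i) follows by differentiating under the integral. For (ii), take $x\pm y$ as the variable of integration and differentiate the kernel.
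\end{proof}

Part (ii) allows us to \emph{localize}. If $\eta\in C_c^\infty(B_1)$ equals $1$ near a closed ball, then $E=\Ds((1-\eta)u)$ is smooth on that ball. There $\eta u$ solves the same equation as $u$, with $F(M+E(x),x)$ in place of $F(M,x)$.

We quote two estimates. In the second, \eqref{adm} is assumed uniformly in $B_1$.

\begin{thm}[{\cite[Theorem 12.1]{CS1}}]\label{holder}
There are $\alpha_0>0$ and $C$, depending on $n$, $\sigma$ and the ellipticity constants, with the following property. If $w\in C_c^\infty(\R^n)$ satisfies $\M^+w\ge-1$ and $\M^-w\le1$ in $B_{1/2}$, then $\|w\|_{C^{\alpha_0}(B_{1/4})}\le C(1+\|w\|_\infty)$.
\end{thm}

\begin{thm}[{\cite[Corollary 1.2]{S}}]\label{schauder}
There is $\bar\alpha>0$, depending on $n$, $\sigma$, $\lambda$, $\Lambda$ and the bounds on $\rho$, with the following property. If $\beta<\bar\alpha$, $A,V\in C^\beta(B_1)$ and $w\in C^{\sigma+\beta}(B_1)\cap L^\infty(\R^n)$, then
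$$\|w\|_{C^{\sigma+\beta}(B_{1/2})}\le C\big(\|\tr(A\Ds w)-Vw\|_{C^\beta(B_1)}+\|w\|_{L^\infty(\R^n)}\big).$$
The constant $C$ depends also on $\beta$, $\|A\|_{C^\beta}$ and $\|V\|_{C^\beta}$.
\end{thm}

For $V=0$ this is the linear case of Serra's result. The term $Vw$ is absorbed by scaling and interpolation, as in the proof of Proposition \ref{apriori} below.

We also need a maximum principle and a barrier, both of a standard kind.

\begin{lem}\label{mp}
Let $w\in C^{\sigma+\beta}_{\rm loc}(\R^n)$ be bounded, and let $V_0>0$, $C_0\ge0$. If $\M^+w\ge V_0w-C_0$ wherever $w>0$, then $w\le C_0/V_0$.
\end{lem}

\begin{proof}
The function $\phi=(1+|x|^2)^{\sigma/4}$ has $\M^+\phi\le C$. If $\sup w>0$, evaluate the inequality at a maximum point of $w-\epsilon\phi$ and let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{barrier}
There is a nonnegative $b\in C(\R^n)\cap C^\infty(B_1)$, vanishing outside $B_1$, with $\M^+b\le-1$ in $B_1$.
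\end{lem}

\begin{proof}
Let $b=(1-|x|^2)_+^\theta$ with $\theta>0$ small. Fix $x=|x|e\in B_1$ with $|e|=1$, and put $d=1-|x|^2$. If both points $x\pm y$ lie in $B_1$, then $\delta b\le0$ by concavity. Otherwise $\delta b\le d^\theta((1+2|y|/d)^\theta-2)$. The second case occurs throughout the set $\{|y|\le2d,\ |y\cdot e|\ge d\}$. Hence
$$\M^+b(x)\le d^{\theta-\sigma}\Big(C\int\frac{((1+2|z|)^\theta-2)^+}{|z|^{n+\sigma}}\,dz-c(2-5^\theta)\Big).$$
The integral tends to $0$ with $\theta$, so a multiple of $b$ has the required properties.
\end{proof}

\section{$C^{\sigma+\alpha}$ estimate}

In this section one of (a)--(d) holds. The bounds \eqref{adm}, \eqref{Fx}, and \eqref{nice} in cases (a) and (b), are assumed uniformly in $B_1$. Constants depend on these bounds, on $n$ and $\sigma$, and on the ellipticity constants. Put $s=\max\{\sigma,1\}$.

The main step is a linear statement about the differentiated equation. It requires no regularity of the coefficients.

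\begin{lem}\label{linear}
For every sufficiently small $\alpha>0$ there are $r_0\in(0,1/2)$ and $C$ with the following property. Let $u\in C_c^\infty(B_1)$ and $\|u\|_{C^{s+\alpha/2}}\le1$. Suppose that for each $x\in B_{1/2}$ there is a matrix $A(x)$ with
\begin{equation}\label{diff}
|\tr(A(x)\Ds u_k(x))|\le1,\qquad k=1,\dots,n.
\end{equation}
Then $\|u\|_{C^{s+\alpha}(B_{r_0})}\le C$.
\end{lem}

If $\sigma\le1$, this is Theorem \ref{holder} applied to $u_k$. If $n=1$, then \eqref{diff} and Lemma \ref{map} bound $\Ds u$ in $C^1(B_{1/2})$, and Theorem \ref{schauder} applies. In the next two subsections we may therefore assume $n\ge2$ and $s=\sigma>1$.

\subsection{Nice weights}

For a symmetric $3$-tensor $T$ and a matrix $a$, define the vectors $(\tr T)_k=\sum_iT_{iik}$ and $T(a)_k=\sum_{i,j}a_{ij}T_{ijk}$. All norms are Euclidean. Let
$$c_n=\frac{2n-1}{n+1}.$$

\begin{lem}\label{algebra}
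Assume that $n\le6$ or $\Lambda/\lambda\le5+n/2$. There are $\kappa>c_n$ and $C$ such that, for every symmetric $3$-tensor $T$ and every $a=A/\tr A$,
$$\kappa|\tr T|^2\le|T|^2+C|\tr T+\sigma T(a)|^2 .$$
\end{lem}

\begin{proof}
Write $t=\tr T$. If the lemma fails, let $\kappa\downarrow c_n$ and $C\to\infty$, and normalize $|t|=1$. By compactness we obtain $T$ and $a$ with
$$|t|=1,\qquad t+\sigma T(a)=0,\qquad |T|^2\le c_n .$$
We show that this is impossible.

\emph{The case $n\le6$.} Extend $T$ and $a$ by zero to $\R^6$. Every symmetric $3$-tensor $S$ on $\R^6$ has an orthogonal decomposition
$$S_{ijk}=S^0_{ijk}+\tfrac18\big(\delta_{ij}(\tr S)_k+\delta_{ik}(\tr S)_j+\delta_{jk}(\tr S)_i\big),$$
with $\tr S^0=0$ and $|S|^2=|S^0|^2+\frac38|\tr S|^2$.

Since $a\ge0$, $\tr a=1$ and $T(a)\cdot t=-1/\sigma$, some unit eigenvector $\xi$ of $a$ satisfies $T(\xi,\xi,t)\le-1/2$. With $c=(\xi\cdot t)^2$, this gives
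$$T^0(\xi,\xi,t)\le-\frac12-\frac{1+2c}8=-\frac{5+2c}8 .$$
Let $S$ be the symmetrization of $\xi\otimes\xi\otimes t$. Then $|S|^2=(1+2c)/3$ and $|\tr S|^2=(1+8c)/9$, so
$$|S^0|^2=\frac{7+8c}{24}=\frac{(5+2c)^2}{78}-\frac{(4c-3)^2}{312}\le\frac{(5+2c)^2}{78}.$$
As $T^0(\xi,\xi,t)=\langle T^0,S^0\rangle$, we get $|T^0|^2\ge78/64$. Therefore
$$|T|^2\ge\frac{78}{64}+\frac38=\frac{51}{32}>\frac{11}7=c_6\ge c_n .$$

\emph{The case $\Lambda/\lambda\le R:=5+n/2$.} Let $a^0=a-I/n$. Then $(1/\sigma+1/n)t=-T(a^0)$. For each $k$, only the traceless part of the matrix $(T_{ijk})_{ij}$ contributes to $T(a^0)_k$. Hence
\begin{equation}\label{cs}
\Big(\frac12+\frac1n\Big)^2\le|a^0|^2\Big(|T|^2-\frac1n\Big).
\end{equation}
If the eigenvalues of $A$ have mean $m$, their variance is at most
$$(\Lambda-m)(m-\lambda)\le m^2\frac{(\Lambda-\lambda)^2}{4\lambda\Lambda}.$$
It follows that
$$4n|a^0|^2\le R-2+\frac1R<\frac n2+3+\frac{29n+14}{2(2n^2-2n-1)}=\frac{(n+1)(n+2)^2}{2n^2-2n-1}.$$
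Now \eqref{cs} gives $|T|^2>\frac1n+\frac{2n^2-2n-1}{n(n+1)}=c_n$.
\end{proof}

The next inequality goes back to Cordes \cite{Co}. We prove it because the value of the constant matters.

\begin{lem}\label{cordes}
Let $n\ge2$, $0<\alpha<1$ and $m=n-2+2\alpha$. If $w\in C_c^\infty(\R^n)$, $w(0)=0$ and $Dw(0)=0$, then
$$\int\frac{|D^2w|^2}{|x|^m}\le c_{n,\alpha}\int\frac{(\Delta w)^2}{|x|^m},\qquad c_{n,\alpha}=1+\frac{m(1+2\alpha)}{(n+1)(1-\alpha)^2}.$$
In particular $c_{n,\alpha}\to c_n$ as $\alpha\to0$.
\end{lem}

\begin{proof}
Integrate the identity $|D^2w|^2-(\Delta w)^2=\Delta|Dw|^2-\partial_{ij}(w_iw_j)$ against $r^{-m}$, where $r=|x|$. The boundary terms on $\partial B_\epsilon$ are $O(\epsilon^{2-2\alpha})$. Writing $D_\tau$ for the tangential gradient, we get
\begin{equation}\label{ibp}
\int\frac{|D^2w|^2-(\Delta w)^2}{r^m}=m\int\frac{(1+2\alpha)|D_\tau w|^2-(n-1)w_r^2}{r^{m+2}} .
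\end{equation}
Expand $w$ in orthonormal spherical harmonics. Write a term of degree $k$ as $r^{1+\alpha}g(\log r)Y$, where $g$ and its derivatives decay exponentially. Put
$$\mu_k=k(k+n-2)-(n-1)=(k-1)(k+n-1).$$
Since $\int((1+\alpha)g+g')^2\ge(1+2\alpha)\int g^2$, this term contributes at most $m(1+2\alpha)\mu_k\int g^2$ to \eqref{ibp}. For $k\le1$ this is nonpositive.

Let $k\ge2$, so that $\mu_k\ge n+1$. We have $\Delta(r^zY)=(z-k)(z+k+n-2)r^{z-2}Y$. On the line $\operatorname{Re}z=1+\alpha$, the coefficient has modulus at least $(1-\alpha)\mu_k$. By Plancherel's theorem, the same term contributes at least $(1-\alpha)^2(n+1)\mu_k\int g^2$ to $\int(\Delta w)^2r^{-m}$. Summing over all terms proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear} in cases {\rm(a)} and {\rm(b)}]
By \eqref{nice} and the bound on $u_k$ in $C^{\sigma-1+\alpha/2}$,
$$|\Ds u_k-\rho(x,0)D^\sigma u_k|\le C\int\frac{\min\{|y|^{\sigma+\alpha/2},1\}}{|y|^{n+\sigma}}\,dy\le C .$$
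Thus $|\tr(AD^\sigma u_k)|\le C$ in $B_{1/2}$.

By polar coordinates, the Fourier symbol of $-D^\sigma$ is a positive multiple of $\int_{\mathbb S^{n-1}}|\xi\cdot\theta|^\sigma\theta\otimes\theta\,d\theta$. It is therefore also a positive multiple of
$$\int_{\R^n}|\xi\cdot z|^\sigma z\otimes z\,e^{-|z|^2/2}dz=c|\xi|^{\sigma-2}\big(|\xi|^2I+\sigma\,\xi\otimes\xi\big).$$
Defining $v\in C^\infty(\R^n)$ by $\hat v=c'|\xi|^{\sigma-2}\hat u$ with a suitable $c'>0$, we obtain the identity of \cite{GS},
$$D^\sigma u=(\Delta v)I+\sigma D^2v .$$
The map $M\mapsto(\tr M)I+\sigma M$ is invertible, so $|D^2v|\le C$. With $a=A/\tr A$ we also have
$$|D\Delta v+\sigma D^3v(a)|\le C\quad\text{in }B_{1/2}.$$

Fix $x_0\in B_{1/4}$, and let $p$ be the second order Taylor polynomial of $v$ at $x_0$. Take $\zeta\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$, and put $z=\zeta(\cdot-x_0)(v-p)$. Then $|D^3z-\zeta(\cdot-x_0)D^3v|\le C$, and Lemma \ref{algebra} gives
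$$\kappa|D\Delta z|^2\le|D^3z|^2+C\quad\text{in }B_{1/4}(x_0).$$
Integrate against $|x-x_0|^{-m}$, which is locally integrable, and apply Lemma \ref{cordes} to each $z_k$. If $\alpha$ is so small that $c_{n,\alpha}<\kappa$, we obtain $\int|D^3z|^2|x-x_0|^{-m}\le C$. Hence
$$\int_{B_r(x_0)}|D^3v|^2\le Cr^{n-2+2\alpha}\qquad(x_0\in B_{1/4},\ r\le1/8).$$
By Morrey's lemma $D^2v$, and with it $\tr D^\sigma u$, is bounded in $C^\alpha(B_{1/8})$. Theorem \ref{schauder} finishes the proof.
\end{proof}

\subsection{Admissible weights in the plane}

\begin{proof}[Proof of Lemma \ref{linear} for $n=2$]
For $z\in B_{1/2}$, the frozen operator $-D^\sigma_{\rho(z,\cdot)}$ has symbol
$$P_z(\xi)=2(2-\sigma)\int(1-\cos\xi\cdot y)\frac{y\otimes y}{|y|^{4+\sigma}}\rho(z,y)\,dy .$$
This matrix is nonnegative, $\tr P_z\ge c|\xi|^\sigma$, and
\begin{equation}\label{symbol}
|D_z^\mu D_\xi^\nu P_z(\xi)|\le C_{\mu\nu}|\xi|^{\sigma-|\nu|}.
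\end{equation}
Indeed, \eqref{adm} is invariant under dilations in $y$, so it suffices to consider $|\xi|=1$. The part of the kernel cut off smoothly to $|y|\le2$ contributes a smooth function of $\xi$. The remaining part is handled by repeated integration by parts in $y$.

For $M\in S^2$ set $\omega(M)=M_{11}-M_{22}+2iM_{12}$. Its modulus is the difference of the eigenvalues of $M$, and
$$2\tr(AM)=\tr A\tr M+\operatorname{Re}\big(\overline{\omega(A)}\,\omega(M)\big).$$
With $\theta=(\Lambda-\lambda)/(\Lambda+\lambda)<1$, it follows that
\begin{equation}\label{beltrami}
|\tr M|\le\theta|\omega(M)|+\lambda^{-1}|\tr(AM)|.
\end{equation}
Let $\mathcal B$ be the Fourier multiplier with symbol $\omega(P_0)/\tr P_0$. Since $P_0\ge0$, its norm on $L^2$ is at most $1$. By \eqref{symbol} and Mikhlin's theorem it is bounded on $L^4$. By the Riesz--Thorin theorem we can fix $p>2$ with $\theta\|\mathcal B\|_{L^p\to L^p}<1$.

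Let $r<1/4$, let $\zeta\in C_c^\infty(B_r)$ equal $1$ on $B_{r/2}$, and put $w=\zeta u_k$. We have
$$\delta w-\zeta\,\delta u_k=u_k\,\delta\zeta+\sum_\pm\big(\zeta(x\pm y)-\zeta(x)\big)\big(u_k(x\pm y)-u_k(x)\big),$$
which is at most $C_r\min\{|y|^{\sigma+\alpha/2},1\}$ in absolute value. Hence, in $B_{1/2}$,
\begin{equation}\label{comm}
|\Ds w-\zeta\Ds u_k|\le C_r,\qquad |\tr(A\Ds w)|\le C_r .
\end{equation}

Put $W_z=D^\sigma_{\rho(z,\cdot)}w$ and $\tau=\tr W_0\in L^p(\R^2)$, so that $\omega(W_0)=\mathcal B\tau$. By \eqref{symbol} and Mikhlin's theorem, $\|D_z^\mu W_z\|_p\le C\|\tau\|_p$ for $|\mu|\le2$. For $x\in B_{2r}$, the Sobolev embedding in the variable $z$ gives
$$|\Ds w(x)-W_0(x)|^p=|W_x(x)-W_0(x)|^p\le Cr^p\sum_{|\mu|\le2}\int_{B_{1/2}}|D_z^\mu W_z(x)|^p\,dz .$$
So $\|\Ds w-W_0\|_{L^p(B_{2r})}\le Cr\|\tau\|_p$, with $C$ independent of $r$.

Outside $B_{2r}$ we have $|\tau|\le C_r(1+|x|)^{-2-\sigma}$. Inside $B_{2r}$ we apply \eqref{beltrami} to $W_0$ and use \eqref{comm}. Together these give
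$$\|\tau\|_p\le\big(\theta\|\mathcal B\|_{L^p\to L^p}+Cr\big)\|\tau\|_p+C_r .$$
Fixing $r$ small, we get $\|\tau\|_p\le C$. By \eqref{comm} and Lemma \ref{map}, $\Ds u$ is then bounded in $W^{1,p}(B_{r/2})$, hence in $C^{1-2/p}(B_{r/2})$. Theorem \ref{schauder} concludes the proof.
\end{proof}

\subsection{The nonlinear estimate}

We allow a zeroth order term, which will be needed for existence:
\begin{equation}\label{eqV}
F(\Ds u,x)=f+Vu .
\end{equation}

\begin{prop}\label{apriori}
Let $\alpha$ be as in Lemma \ref{linear}. If $u\in L^\infty(\R^n)$ is smooth near $\overline{B_1}$ and solves \eqref{eqV} in $B_1$, then
$$\|u\|_{C^{s+\alpha}(B_{1/2})}\le C(1+\|u\|_{L^\infty(\R^n)}),$$
where $C$ depends also on $\|f\|_{C^1(B_1)}$ and $\|V\|_{C^1(B_1)}$.
\end{prop}

\begin{proof}
Write $K=1+\|u\|_\infty$, and take $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. Differentiate \eqref{eqV} and put $A=D_MF(\Ds u,x)$. By \eqref{Fx} and Lemma \ref{map},
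$$|\tr(A\Ds(\eta u)_k)|\le C\big(K+\|u\|_{C^{s+\alpha/2}(B_1)}\big)\quad\text{in }B_{1/2}.$$
Lemma \ref{linear}, applied to a multiple of $\eta u$, and interpolation give, for every $\epsilon>0$,
\begin{equation}\label{absorb}
[u]_{C^{s+\alpha}(B_{r_0})}\le\epsilon[u]_{C^{s+\alpha}(B_1)}+C_\epsilon K .
\end{equation}

If $B_r(z)\subset B_1$, then $u(z+rx)$ solves an equation of the same form. Its operator is $r^\sigma F(r^{-\sigma}M,z+rx)$, its weight is $\rho(z+rx,ry)$, and all the bounds are preserved. Let
$$Q=\sup\big\{r^{s+\alpha}[u]_{C^{s+\alpha}(B_r(x))}:B_{2r}(x)\subset B_1\big\}<\infty .$$
Given $B_{2r}(x)\subset B_1$, apply the rescaled form of \eqref{absorb} in the balls $B_{r/2}(z)$ with $z\in B_r(x)$, and chain the resulting bounds along segments. This gives $Q\le C(\epsilon Q+C_\epsilon K)$, with $C$ independent of $\epsilon$. Hence $Q\le CK$.
\end{proof}

\section{Bootstrap to $C^\infty$}

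Proposition \ref{apriori} applies only to smooth solutions. We use it to construct smooth solutions, and then identify them with viscosity solutions by comparison.

\subsection{Classical solutions are smooth}

This step is the bootstrap of \cite{BFV} and \cite[Section 4]{Y1}. It needs neither concavity nor (a)--(d). We give the proof under our hypotheses.

\begin{prop}\label{boot}
Let $\rho$ be admissible, $F$ a smooth elliptic operator, and $f,V$ smooth. If a bounded solution $u$ of \eqref{eqV} is $C^{\sigma+\beta}$ near a point for some $\beta>0$, then it is smooth near that point.
\end{prop}

\begin{proof}
We work in a small ball $B$ and may assume $\beta<\bar\alpha$.

\emph{Claim.} Let $z\in C_{\rm loc}^{\sigma+\beta}(B)\cap L^\infty(\R^n)$ solve $G(\Ds z,x)=Vz$ in $B$. Suppose that $\lambda I\le D_MG\le\Lambda I$, and that the first derivatives of $G$ are locally Lipschitz in $M$ and $C^\beta$ in $x$. Then $z\in C_{\rm loc}^{1+\sigma+\beta}(B)$.

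Suppose $z\in C^{0,\theta}_{\rm loc}(B)$ for some $\theta\in(0,1]$. After localizing to a smaller ball, we may assume $z\in C^{0,\theta}(\R^n)\cap C^{\sigma+\beta}(\R^n)$. Put $w=z(\cdot+h)-z$ and $H=\Ds z\in C^\beta$. By Lemma \ref{map}, $H(\cdot+h)-H-\Ds w$ is $O(|h|)$ in $C^\beta$. Subtracting the equations at $x+h$ and $x$ therefore gives
$$\|\tr(A_h\Ds w)-Vw\|_{C^\beta}\le C|h|,$$
where
$$A_h(x)=\int_0^1D_MG\big(tH(x+h)+(1-t)H(x),x+th\big)\,dt$$
is bounded in $C^\beta$. By Theorem \ref{schauder}, $\|w\|_{C^{\sigma+\beta}}\le C|h|^\theta$ on smaller balls. If $\theta=1$, this is the claim. Otherwise \cite[Lemma 5.6]{CC} allows us to replace $\theta$ by $\min\{1,\theta+\beta/2\}$, and we reach $\theta=1$ in finitely many steps.

The claim gives $u\in C_{\rm loc}^{1+\sigma+\beta}(B)$. Suppose that $u\in C_{\rm loc}^{m+\sigma+\beta}(B)$ with $m\ge1$. Localize, and apply $D^\mu$ with $|\mu|=m$ to the equation. By Lemma \ref{map},
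$$\tr(A\Ds D^\mu u)-R=VD^\mu u,\qquad A,R\in C^{1+\beta}.$$
Indeed, $R$ is a smooth function of $x$, of derivatives of $u$ of order less than $m$, and of their images under the operators $D^\sigma_{D_x^\nu\rho}$. The claim, applied to $D^\mu u$, completes the induction.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lem}\label{entire}
Suppose that $\rho$ and $F$ are defined for all $x\in\R^n$, are independent of $x$ for $|x|\ge1$, and satisfy the hypotheses of Theorem \ref{main} on $\R^n$. Let $f,V$ be bounded with all their derivatives, and let $\inf V>0$. Then \eqref{eqV} has a bounded smooth solution in $\R^n$.
\end{lem}

\begin{proof}
Fix $\beta<\min\{\alpha,\bar\alpha\}$, and let $X=C^{\sigma+\beta}(\R^n)$ and $Y=C^\beta(\R^n)$. The map $\mathcal F(u)=F(\Ds u,x)-Vu$ is $C^1$ from $X$ to $Y$. Its differential has the form $Lw=\tr(A\Ds w)-Vw$ with $A\in C^\beta(\R^n)$.

Lemma \ref{mp} and Theorem \ref{schauder} give $\|w\|_X\le C\|Lw\|_Y$. This holds uniformly as $(A,\rho,V)$ is deformed linearly to $(\lambda I,1,1)$. The final operator is $-c(-\Delta)^{\sigma/2}-1$, which is an isomorphism from $X$ to $Y$. Hence so is $L$.

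The set of $t\in[0,1]$ for which $\mathcal F(u)=tf$ is solvable in $X$ is therefore open, and it contains $0$. The solutions are uniformly bounded by Lemma \ref{mp} and smooth by Proposition \ref{boot}. By Proposition \ref{apriori}, applied on every unit ball, they are uniformly bounded in $X$. The Arzel\`a--Ascoli theorem and dominated convergence show that the set is closed. So it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the Dirichlet problem.

\emph{Approximation.} Extend $g$ to a bounded uniformly continuous function on $\R^n$. Choose $g_j$, bounded with all derivatives, such that $|g_j-g|\le1/j$. Let $\chi_j\in C_c^\infty(B_1)$ satisfy $0\le\chi_j\le1$ and $\chi_j=1$ on $B_{1-1/j}$. Put
$$F_j(M,x)=F(M,\chi_j(x)x),\qquad\rho_j(x,y)=\rho(\chi_j(x)x,y),$$
$$V_j=\epsilon_j+N_j(1-\chi_j),\qquad\epsilon_j=\frac1{j(1+\|g_j\|_{C^1})},$$
with $N_j>0$ to be chosen. Lemma \ref{entire} gives a bounded smooth solution of
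\begin{equation}\label{pen}
F_j(D^\sigma_{\rho_j}u_j,x)=\chi_jf+V_j(u_j-g_j)\quad\text{in }\R^n.
\end{equation}

Let $w=\pm(u_j-g_j)$. Then $\M^+w\ge V_jw-C_j$, with $C_j$ independent of $N_j$, and so $w\le C_j/\epsilon_j$ by Lemma \ref{mp}. Take $0\le\psi\in C_c^\infty(B_1)$ equal to $C_j/\epsilon_j$ on the support of $\chi_j$. Wherever $w-\psi>0$ we have $V_j\ge N_j$. A second application of Lemma \ref{mp} gives $w-\psi\le C_j'/N_j$. We fix $N_j$ so large that $|u_j-g|\le2/j$ outside $B_1$.

\emph{Passage to the limit.} We claim that for each $i$ there is $K_i$ such that
\begin{equation}\label{bdry}
|u_j-g_i|\le3/i+K_ib\quad\text{in }\R^n,\text{ for all }j\ge i,
\end{equation}
where $b$ is the barrier of Lemma \ref{barrier}. This holds outside $B_1$. Suppose that $u_j-g_i-3/i-K_ib$ has a positive maximum in $B_1$. At that point $u_j>g_j$, so \eqref{pen} gives
$$-\|f\|_\infty\le\M^+u_j\le\M^+g_i-K_i .$$
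This is impossible for large $K_i$. The lower bound is proved in the same way.

In particular the $u_j$ are uniformly bounded. On a compact subset of $B_1$ and for large $j$, \eqref{pen} reads
$$F(\Ds u_j,x)=(f-\epsilon_jg_j)+\epsilon_ju_j,$$
and its data are bounded in $C^1$. By Proposition \ref{apriori}, a subsequence converges pointwise in $\R^n$ to a classical solution $u$ of \eqref{eq}, with $u=g$ outside $B_1$. It is continuous on $\R^n$ by \eqref{bdry}, and smooth in $B_1$ by Proposition \ref{boot}.

\emph{Uniqueness.} Let $\tilde u\in C(\R^n)$ be a viscosity solution with the same exterior data. Since $F(\Ds(u+\epsilon b),x)\le f-\epsilon$ in $B_1$, the function $\tilde u-u-\epsilon b$ has no positive maximum. Thus $\tilde u\le u$, and likewise $\tilde u\ge u$.

\emph{Interior regularity.} Let $u$ be any bounded viscosity solution of \eqref{eq}, and localize it to a ball $B\Subset B_1$. Then $\eta u$ is uniformly continuous on $\R^n$. In $B$ it solves the equation with operator $F(M+E,x)-F(E,x)$ and right-hand side $f-F(E,x)$. After rescaling, this equation satisfies all the hypotheses used above. So $\eta u$ coincides with the smooth solution having the same values outside $B$.
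\end{proof}

\section{Singular solutions}

Fix $1<\gamma<\sigma<2$ and an integer $N$ with
\begin{equation}\label{N}
N(2-\sigma)>8-3\gamma .
\end{equation}
Note that $N\ge6$. For a bounded function $k$ on $(0,\infty)$ and a function $U$ on $\R$, put
$$L_kU(t)=\int_0^\infty\delta U(t,r)\,k(r)\,\frac{dr}{r^{1+\sigma}} .$$
We look for a singular $U$ and $N$ kernels such that every chord of the curve $t\mapsto(L_{k_1}U,\dots,L_{k_N}U)(t)$ has components of both signs. Such a curve lies in a level set of an increasing function.

\subsection{A lacunary series}

Let $\Psi\ge0$ be smooth and supported in $[1,6]$, with $\Psi'>0$ on $(1,5)$. Let $0\le\phi\in C_c^\infty((2,3))$ be nonzero. For $q\ge10$ set
$$U(t)=\sum_{i\in\mathbb Z}(-1)^iq^{i\gamma}\Psi(q^{-i}t),\qquad\phi_j(r)=\sum_{i\equiv j\ ({\rm mod}\ N)}\phi(q^{-i}r).$$
The terms of $U$ have disjoint supports, so $|U^{(m)}(t)|\le C_m|t|^{\gamma-m}$ with constants independent of $q$. Consequently, for $m=0,1$,
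\begin{equation}\label{dU}
|\delta U^{(m)}(t,r)|\le
\begin{cases}Cr^{\gamma-m}&\text{for all }t,r,\\ Cr^2|t|^{\gamma-m-2}&\text{if }r\le|t|/2.\end{cases}
\end{equation}
Thus $|(L_kU)^{(m)}(t)|\le C\|k\|_\infty|t|^{\gamma-\sigma-m}$. For $0<|t'|\le|t|$ it follows that
\begin{equation}\label{upper}
|L_kU(t)-L_kU(t')|\le C\|k\|_\infty\,d(t,t'),
\end{equation}
where $d(t,t')=|t'|^{\gamma-\sigma}\min\{1,|t-t'|/|t'|\}$.

\begin{lem}\label{chords}
If $q$ is large, there is $c>0$ with the following property. Whenever $0<|t'|\le|t|$, one of the numbers $L_{\phi_j}U(t)-L_{\phi_j}U(t')$, $1\le j\le N$, is at least $c\,d(t,t')$, and one is at most $-c\,d(t,t')$.
\end{lem}

\begin{proof}
Let $\ell=L_{\phi_0}U$. Since $U(qt)=-q^\gamma U(t)$,
\begin{equation}\label{ss}
L_{\phi_j}U(t)=(-1)^jq^{j(\gamma-\sigma)}\ell(q^{-j}t).
\end{equation}

We first compare $\ell$ with $G=L_\phi\Psi$, which does not depend on $q$. For $t\le1$ we have $G(t)=\int\Psi(t+r)\phi(r)r^{-1-\sigma}dr$. So $G$ is nondecreasing on $(-\infty,1]$, and both $G$ and $G'$ are positive on $[-1,1]$. Also $G(t)=0$ for $|t|\ge9$. Write
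$$\ell(t)=\sum_{i\in N\mathbb Z}q^{-i\sigma}\int\delta U(t,q^ir)\phi(r)\frac{dr}{r^{1+\sigma}}=\tilde G(t)+e(t),$$
where $\tilde G$ collects the terms with $i\ge0$.

By \eqref{dU}, the terms with $i>0$ have total $C^1(\R)$ norm $O(q^{N(\gamma-\sigma)})$. The term with $i=0$ is $G+L_\phi(U-\Psi)$. The part of $U$ with negative indices has $C^1$ norm $O(q^{1-\gamma})$. The part with positive indices has second and third derivatives of size $O(q^{\gamma-2})$. Hence $\|\tilde G-G\|_{C^1(\R)}\to0$ as $q\to\infty$.

For $|t|\ge q^{-3}$, the second bound in \eqref{dU} gives $|e^{(m)}(t)|\le Cq^{-N(2-\sigma)}|t|^{\gamma-m-2}$. By \eqref{N}, and since $8-3\gamma>6-2\gamma$,
$$\sup_{|t|\ge q^{-3}}|e|=o(q^{-2}),\qquad\sup_{|t|\ge q^{-2}/2}|e'|=o(1).$$
It follows that $|e(x)-e(x')|\le o(1)|x-x'|$ whenever $|x|\ge q^{-2}$ and $|x'|\ge q^{-3}$. To see this, use the bound on $e'$ if $|x-x'|\le q^{-2}/2$, and the bound on $e$ otherwise.

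We can therefore fix $q$ and $c_0>0$ such that:
\begin{itemize}
\item[(i)] $\dfrac{\ell(x)-\ell(x')}{x-x'}\ge c_0$ if $q^{-2}\le|x|\le1$, $q^{-3}\le|x'|\le1$ and $x\ne x'$;
\item[(ii)] $\ell(x)-\ell(x')\le-c_0$ if $|x|\ge q$ and $q^{-2}\le|x'|\le1$;
\item[(iii)] $\ell(x)-\ell(x')\le-c_0$ if $x\le-1$ and $q^{-2}\le|x'|\le q^{-1}$.
\end{itemize}

By \eqref{ss}, the assertion of the lemma is invariant under $(t,t')\mapsto(qt,qt')$. So assume that $1\le|t'|\le q$ and $t\ne t'$, and let $d_j=\ell(q^{-j}t)-\ell(q^{-j}t')$. There are five cases.
\begin{itemize}
\item If $|t|\le q$, then $d_1$ and $d_2$ have the sign of $t-t'$, by (i).
\item If $q<|t|\le q^2$, then $d_2$ and $d_3$ have the sign of $t-t'$, by (i).
\item If $q^2<t\le q^3$, then $d_1<0$ by (ii), and $d_3>0$ by (i).
\item If $t>q^3$, then $d_1<0$ and $d_2<0$, by (ii).
\item If $t<-q^2$, then $d_1<0$ by (ii), and $d_2<0$ by (iii).
\end{itemize}
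In each case the two corresponding numbers $(-1)^jd_j$ have opposite signs. Both have modulus at least $c_0q^{-3}\min\{1,|t-t'|\}\ge c_0q^{-3}d(t,t')$. The lemma now follows from \eqref{ss}.
\end{proof}

\subsection{Construction of the operator}

Fix $q$ as in Lemma \ref{chords}. Let $U_K$ be the sum of the terms of $U$ with $i\le K$. It has compact support, belongs to $C^\gamma(\R)$, and is smooth away from $0$. Moreover,
\begin{equation}\label{osc}
U_K(0)=U_K'(0)=0,\qquad U_K(2q^i)=(-1)^iq^{i\gamma}\Psi(2)\quad(i\le K).
\end{equation}
Thus $U_K$ is not $C^{\gamma'}$ near $0$ for any $\gamma'>\gamma$, and no $C^2$ function touches it at $0$ from either side.

\begin{prop}\label{operator}
There are $K$ and $\epsilon>0$ with the following property. Let $k_1,\dots,k_N$ be smooth functions with $k_j(q^Nr)=k_j(r)$ and $\|k_j-\phi_j\|_\infty\le\epsilon$. Then there is $\Phi\in C^\infty(\R^N)$, with $\frac12\le\partial_j\Phi\le C$ for all $j$, such that
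$$\Phi(L_{k_1}U_K(t),\dots,L_{k_N}U_K(t))=0\quad\text{for }0<|t|\le N .$$
\end{prop}

\begin{proof}
Let $J=\{0<|t|\le2N\}$ and $h=(L_{k_j}U_K)_{j=1}^N$. By Lemma \ref{map}, $h$ is smooth on $J$. On $J$ we have $d(t,t')\ge c|t-t'|$, and for large $K$,
$$|(L_{k_j}(U-U_K))'|\le Cq^{K(\gamma-1-\sigma)}.$$
Take $K$ large and $\epsilon$ small. By \eqref{upper} and Lemma \ref{chords}, for $t,t'\in J$ with $|t'|\le|t|$, the vector $h(t)-h(t')$ has a component at least $c\,d(t,t')$ and a component at most $-c\,d(t,t')$. Its length is at most $Cd(t,t')$.

In particular $h$ is an injective immersion, and $|h(t)|\to\infty$ as $t\to0$. So $h$ is a proper embedding of $J$, and $\Gamma=h(\{0<|t|\le N\})$ is closed.

Let $\mathcal P(p)=\sum_j(\Lambda_0p_j^+-p_j^-)$. For large $\Lambda_0$ we have $\mathcal P(h(t)-h(t'))\ge0$ for all $t,t'\in J$. Since $\mathcal P$ is subadditive, the function
$$\Phi_0(p)=\inf_{t\in J}\mathcal P(p-h(t))$$
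is finite and Lipschitz. It vanishes on $h(J)$, and $D\Phi_0\in Q:=[1,\Lambda_0]^N$ almost everywhere.

It remains to smooth $\Phi_0$ while keeping it zero on $\Gamma$. We claim that each point of $\R^N$ has a neighbourhood on which $\Phi_0$ is a uniform limit of smooth functions that vanish on $\Gamma$ and have gradient within $1/4$ of $Q$. Away from $\Gamma$ it suffices to mollify.

Near a point of $\Gamma$, take coordinates $(z_1,z')$ in which $h(J)=\{z'=0\}$. In these coordinates, mollify $\Phi_0$ at scale $\eta$ in $z_1$ and at scale $\eta^2$ in $z'$, and call the result $\Phi_\eta$. If the neighbourhood is small, the differential of the chart is almost constant. As $Q$ is convex, the gradient of $\Phi_\eta$ in the original variables is then within $1/8$ of $Q$. Since $|\Phi_0|\le C|z'|$, we have $\Phi_\eta(z_1,0)=O(\eta^2)$ and $\partial_{z_1}\Phi_\eta(z_1,0)=O(\eta)$. So the functions $\Phi_\eta(z_1,z')-\Phi_\eta(z_1,0)$ prove the claim.

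Take a locally finite partition of unity $\{\chi_i\}_{i\ge1}$, with compact supports, subordinate to these neighbourhoods. Choose approximations $\Phi^i$ as in the claim with $|\Phi^i-\Phi_0||D\chi_i|\le2^{-i-2}$. Then $\Phi=\sum\chi_i\Phi^i$ vanishes on $\Gamma$, and
$$D\Phi=\sum\chi_iD\Phi^i+\sum(\Phi^i-\Phi_0)D\chi_i$$
is within $1/2$ of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
The hypothesis says that $n(2-\sigma)>8-3\sigma$. So \eqref{N} holds with $N=n$ and some $\gamma\in(1,\sigma)$. Let $e=(1,\dots,1)$ and $u(x)=U_K(x\cdot e)$.

Choose smooth functions $\omega_j\ge0$ on $\mathbb S^{n-1}$, supported near the coordinate vectors $e_j$, with $(2-\sigma)\int\omega_j(\theta)|\theta\cdot e|^\sigma d\theta=1$. For $\epsilon'>0$ put
$$\rho(y)=\epsilon'+\sum_{j=1}^n\omega_j(y/|y|)\,\phi_j(|y\cdot e|).$$
This weight is positive, smooth away from $0$, and invariant under $y\mapsto q^ny$. Hence it is admissible. Polar coordinates give $(\Ds u)_{ii}(x)=L_{k_i}U_K(x\cdot e)$ for $x\cdot e\ne0$, where
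$$k_i=c(n,\sigma)\epsilon'+\sum_jc_{ij}\phi_j,\qquad c_{ij}=(2-\sigma)\int\theta_i^2\,\omega_j(\theta)|\theta\cdot e|^\sigma d\theta .$$
As the supports of the $\omega_j$ shrink, $c_{ij}\to\delta_{ij}$. We can therefore arrange that $\|k_i-\phi_i\|_\infty\le\epsilon$.

With $\Phi$ from Proposition \ref{operator}, set
$$F(M)=\Phi(M_{11},\dots,M_{nn})-\Phi(0),\qquad f=-\Phi(0).$$
Then $F$ is a smooth elliptic operator, and $u$ solves \eqref{eq} classically where $x\cdot e\ne0$. By \eqref{osc}, no test function touches $u$ where $x\cdot e=0$. So $u$ is a bounded viscosity solution in $B_1$, and it is not $C^\sigma$ near the origin.
\end{proof}

\section{Applications}

\subsection{Isaacs equations}

Proposition \ref{apriori} does not involve the second derivatives of $F$. It therefore passes to nonsmooth operators.

\begin{thm}
Let $\sigma\in(0,2)$ and $\lambda I\le A_{\mu\nu}\le\Lambda I$, and assume that $n\le6$ or $\Lambda/\lambda\le5+n/2$. Let $f$ be smooth and bounded, and let $g$ be bounded and uniformly continuous. Then the problem
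$$\inf_\mu\sup_\nu\tr(A_{\mu\nu}D^\sigma u)=f\ \text{ in }B_1,\qquad u=g\ \text{ outside }B_1,$$
has a unique viscosity solution $u\in C(\R^n)$. It belongs to $C^{\sigma+\alpha}_{\rm loc}(B_1)$ for some $\alpha>0$.
\end{thm}

\begin{proof}
Let $F(M)=\inf_\mu\sup_\nu\tr(A_{\mu\nu}M)$. Mollifying and subtracting a constant, we find smooth elliptic operators $F_j$ with the same constants and $|F_j-F|<1/j$. Let $u_j$ be the corresponding solutions from Theorem \ref{main}. Comparison with the barrier gives $|u_i-u_j|\le(1/i+1/j)b$, and $|\tilde u-u_j|\le b/j$ for any viscosity solution $\tilde u$. So there is at most one solution, and the $u_j$ converge uniformly. By Proposition \ref{apriori}, the limit is in $C^{\sigma+\alpha}_{\rm loc}(B_1)$ and solves the equation pointwise, hence also in the viscosity sense.
\end{proof}

\subsection{Optimality of the $C^{1,\alpha}$ estimate}

If the number of kernels is not tied to the dimension, the construction of Section 5 works in every dimension. In particular, case (c) of Theorem \ref{main} does not extend to general nonlocal operators.

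\begin{thm}\label{line}
Let $n\ge1$ and $1<\gamma<\sigma<2$. There are admissible weights $\rho_1(y),\dots,\rho_N(y)$ and a function $\Phi\in C^\infty(\R^N)$, with $\frac12\le\partial_j\Phi\le C$, such that the translation invariant equation
$$\Phi\Big(\int\delta u(x,y)\frac{\rho_1(y)}{|y|^{n+\sigma}}\,dy,\ \dots,\ \int\delta u(x,y)\frac{\rho_N(y)}{|y|^{n+\sigma}}\,dy\Big)=0\quad\text{in }B_1$$
has a bounded viscosity solution $u\in C^\gamma(\R^n)$ which is not $C^{\gamma'}$ near the origin for any $\gamma'>\gamma$.
\end{thm}

\begin{proof}
Choose $N$ satisfying \eqref{N}, and let $u(x)=U_K(x_1)$. Take a smooth even function $\omega\ge0$ on $\mathbb S^{n-1}$, supported near $\pm e_1$, with $\int\omega|\theta_1|^\sigma d\theta=1$. Put $\rho_j(y)=\epsilon'+\omega(y/|y|)\phi_j(|y_1|)$. For $x_1\neq0$, the $j$-th integral equals $L_{k_j}U_K(x_1)$ with $k_j=\phi_j+c\epsilon'$. For small $\epsilon'$, Proposition \ref{operator} provides $\Phi$, and \eqref{osc} shows that $u$ has the stated properties.
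\end{proof}

\end{document}
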